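\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{obstacle}{Obstacle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Co}{\mathcal{C}^{\circ}}
\newcommand{\TDR}{\textsc{Truncated-Distance Root}}

\title{Polynomial-time Recognition of Powers of\\ Distance-Hereditary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is a \emph{$k^{\text{th}}$ root} of $G$ if both have the same vertices and the edges of $G$ are the pairs at distance at most $k$ in $H$.
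A connected graph is \emph{distance-hereditary} if all its induced paths are shortest paths.
Our main result is an $O(n^6)$-time algorithm that, given an $n$-vertex graph $G$ and an integer $k$, finds a distance-hereditary $k^{\text{th}}$ root of $G$ or reports that there is none.
This recognition problem goes back to (Bandelt, Henkmann and Nicolai, \emph{Discrete Math.}~1995), and it was open already for $k=2$.
The same method finds $k^{\text{th}}$ roots that are ptolemaic graphs, or block graphs, in $O(n^4)$ time.
This extends to every $k$ the polynomial-time results of (Le and Tuy, \emph{Discrete Math.}~2010) and (Le, Oversberg and Schaudt, \emph{TCS}~2015) for $k=2$.
We first recover the distances larger than $k$ in a suitable root, which for even $k$ involves a matching problem.
Then we rebuild the root with greedy pruning rules.
\end{abstract}

\section{Introduction}\label{sec:intro}

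Suppose that we observe a network only through a proximity test, which tells us whether two nodes are at most $k$ hops apart.
Can we find a network that explains the answers?
Formally, the \emph{$k^{\text{th}}$ power} $H^k$ of a graph $H$ has the same vertices as $H$, and two of them are adjacent if their distance in $H$ is between $1$ and $k$.
Given $G$, we look for a \emph{$k^{\text{th}}$ root} of $G$, that is, a graph $H$ with $H^k=G$.
This is NP-hard already for $k=2$~\cite{MoS94}, and so most of the literature asks for a root in some prescribed class.

Square roots can be found in polynomial time in several classes, including trees~\cite{LiS95}, bipartite graphs~\cite{Lau06}, cacti~\cite{GKPS18} and outerplanar graphs~\cite{GHKLP19}.
The problem is NP-complete for chordal roots and for split roots~\cite{LaC04}.
Less is known for larger $k$.
There are polynomial-time algorithms for trees~\cite{KeC98,CKL15}, for proper interval graphs~\cite{LaC04} and for graphs of girth at least $2k+3$~\cite{AdA10}.
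The complexity can also change with $k$: finding a bipartite cube root is NP-hard~\cite{Lau06}.

We study roots that are \emph{distance-hereditary}~\cite{BaM86}.
This class contains the trees, the block graphs, the ptolemaic graphs and the connected cographs.
Its powers were first investigated by Bandelt, Henkmann and Nicolai~\cite{BHN95}.
Le, Oversberg and Schaudt~\cite{LOS15} describe their characterization and recognition as a long-standing problem.
As a step toward it, they recognize the squares of ptolemaic graphs in $O(n^4)$ time, extending a result of Le and Tuy on block graphs~\cite{LeT10}.
To our knowledge, the complexity of recognizing $k^{\text{th}}$ powers of distance-hereditary graphs was not known for any $k\geq 2$.
We settle it for all $k$.

\begin{maintheorem}\label{thm:A}
Given an $n$-vertex graph $G$ and an integer $k$, we can find a distance-hereditary $k^{\text{th}}$ root of $G$, or decide that none exists, in $O(n^6)$ time.
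If $k$ is odd, then $O(n^4)$ time suffices.
\end{maintheorem}

An algorithm for one class of roots does not automatically give one for its subclasses.
However, our proof also covers the following ones.

\begin{maintheorem}\label{thm:B}
Let $\C$ be the class of ptolemaic graphs, of block graphs, or of trees.
Given an $n$-vertex graph $G$ and an integer $k$, we can find a $k^{\text{th}}$ root of $G$ in $\C$, or decide that none exists, in $O(n^4)$ time.
\end{maintheorem}

The new cases of Theorem~\ref{thm:B} are ptolemaic graphs and block graphs with $k\geq 3$.
For trees, a linear-time algorithm is known~\cite{CKL15}.

\subsection{The difficulties of a pruning approach}

Every distance-hereditary graph can be reduced to one vertex by repeatedly deleting a pendant vertex or one of two twins~\cite{BaM86}.
We would like to carry out this process on an unknown root $H$, starting from its periphery, while only looking at $G=H^k$.
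There are two difficulties.

First, in order to locate the periphery, we need the distances larger than $k$.
We will see that $G$ determines them if $k$ is odd.
This fails if $k$ is even.
For instance, take a clique $y_1,\dots,y_{2r}$ with $r\geq 2$ and an independent set $u_1,\dots,u_{2r}$, and join $u_a$ to every $y_b$ with $b\neq a$.
\emph{Every} perfect matching of the clique gives a distance-hereditary square root: remove the matching from the clique, and make $u_a$ pendant at the partner of $y_a$.
The distance between $u_a$ and $u_b$ is then four if $y_a$ and $y_b$ are matched, and three otherwise.

\begin{obstacle}\label{obs:1}
Among exponentially many possibilities for the large distances, select polynomially many so that one of them is realized by a root.
\end{obstacle}

Second, we cannot freely delete the twins of $G$.
For example, the complete graph minus one edge has a $k^{\text{th}}$ root only if it has at least $k+2$ vertices.
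A vertex that looks redundant may be needed on a path of the root, and several parts of the root may compete for it.

\begin{obstacle}\label{obs:2}
Find a pruning step that does not use up a vertex needed elsewhere.
\end{obstacle}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the terminology and an outline of the algorithm.
In Section~\ref{sec:layers} we show how to read the distance layers of a root in $G$, one after the other.
This builds on the description of these layers by Bandelt and Mulder~\cite{BaM86}.

In Section~\ref{sec:even} we deal with Obstacle~\ref{obs:1}.
Once two vertices are guessed, the only remaining ambiguity is a weighted version of the above example, and a maximum-weight matching resolves it.
For $k=2$, this part is related to the reconstruction of a cograph from its closed neighbourhoods, studied by Fomin et al.~\cite{FKLMT11}.
Local modifications of a root and maximum-weight matchings were combined earlier by Ducoffe~\cite{Duc18}, for the recognition of $4$-Steiner powers.

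Sections~\ref{sec:distances} and~\ref{sec:pruning} present the steps of the algorithm.
The former computes the large distances.
The latter rebuilds a root from them, and so deals with Obstacle~\ref{obs:2}.
Section~\ref{sec:ccl} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $d_H$, or just $d$, for the distance in $H$, and $t^+$ for $\max\{t,0\}$.
The distance between two sets is the least distance between their members.
We denote by $N_H(C)$ the set of vertices outside $C$ with a neighbour in $C$.
Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.
A \emph{module} is a set to which every other vertex is complete or anticomplete.
Two vertices that form a module are \emph{twins}; they are \emph{true} twins if adjacent, and \emph{false} twins otherwise.
A vertex is \emph{pendant at} $q$ if $q$ is its only neighbour.

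\subsection{Problems considered}

A connected graph is distance-hereditary if and only if its connected induced subgraphs preserve distances.
It is \emph{ptolemaic} if in addition it has no induced $C_4$~\cite{How81}.
A \emph{block graph} is a ptolemaic graph with no induced diamond.
Throughout the paper, $\C$ and $\Co$ are given by one column of the following table.
\begin{center}
\begin{tabular}{c|cccc}
$\C$ & distance-hereditary & ptolemaic & block graphs & trees\\ \hline
$\Co$ & $P_4$-free (cographs) & $(P_4,C_4)$-free & $P_3$-free & edgeless
\end{tabular}
\end{center}
Graphs in $\C$ are connected, whereas $\Co$ is hereditary and closed under disjoint union.
We reduce the search for a root in $\C$ to the following problem.

\begin{problem}[\TDR]\leavevmode
\begin{description}[nosep]
\item[Input:] an integer $k$, a set $V$, an integer weight $\omega_v\geq 0$ for every $v\in V$, and an integer $\delta(u,v)=\delta(v,u)\geq 0$ for all distinct $u,v\in V$.
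\item[Output:] if it exists, a graph $Q\in\C$ on $V$ such that $\delta(u,v)=(\omega_u+\omega_v+d_Q(u,v)-k)^+$ for all distinct $u,v$.
\end{description}
\end{problem}

The weights are initially zero.
Later, $\omega_v$ records the depth of the part of the root that has been pruned at $v$.

\subsection{Algorithmic tool-kit: distance-hereditary graphs}

To \emph{substitute} a graph $X$ for a vertex $v$ is to replace $v$ by a copy of $X$ that is complete to $N(v)$.
Let $H_1,H_2$ be disjoint connected graphs with at least two vertices each.
Their \emph{split composition} at $x_1\in V(H_1)$ and $x_2\in V(H_2)$ is obtained by making $N(x_1)$ complete to $N(x_2)$ and deleting $x_1$ and $x_2$.
It preserves the distances on either side, and the distance between $y_1\in V(H_1)$ and $y_2\in V(H_2)$ becomes $d_{H_1}(y_1,x_1)+d_{H_2}(x_2,y_2)-1$.

\begin{theorem}[\cite{BaM86,HaM90}, see also~\cite{BLS99}]\label{thm:known}\leavevmode
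\begin{enumerate}[nosep]
\item A connected graph is distance-hereditary if and only if it has no induced house, gem, domino, or cycle of length at least five.
\item The distance-hereditary graphs with at least two vertices are closed under adding a pendant vertex, substituting a cograph for a vertex, and split composition.
\item A cograph with at least two vertices has a pair of twins. If it is connected, then its complement is disconnected. If it is connected and $C_4$-free, then it has a universal vertex.
\end{enumerate}
\end{theorem}

We use some direct consequences without further mention.
The class $\C$ is closed under taking connected induced subgraphs and adding pendant vertices.
Ptolemaic graphs are closed under adding true twins.
A graph $Q$ with a universal vertex $w$ is in $\C$ if and only if $Q-w\in\Co$.

Call a vertex \emph{expandable} if it is pendant (when $\C$ consists of the trees or the block graphs), if its neighbourhood is a clique (when $\C$ consists of the ptolemaic graphs), and always (when $\C$ consists of the distance-hereditary graphs).
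In a graph of $\C$ with at least two vertices, substituting a graph of $\Co$ for an expandable vertex gives a graph of $\C$.

\subsection{Highlights of the algorithm}

\begin{enumerate}[label=\textbf{S.\arabic*},ref=S.\arabic*,start=0]
\item (\emph{Initialization.})
For $k=1$ we only need to test whether $G\in\C$, so let $k\geq 2$.
If $G$ is complete, then a star is a root.
Otherwise we reject unless $G$ is connected and $k<n$.
We set $j:=\lfloor k/2\rfloor$.
\item\label{s1} (\emph{The next power.})
If $k$ is even and $\C$ is the class of distance-hereditary graphs, then we compute at most $n^2$ candidates for the graph $H^{k+1}$.
\item\label{s2} (\emph{The large distances.})
We compute the function $\delta=(d_H-k)^+$, once for each candidate if Step~\ref{s1} was executed.
\item\label{s3} (\emph{Pruning.})
We solve \TDR\ for each function $\delta$, with all weights equal to zero.
\item (\emph{Output.})
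We return any solution whose $k^{\text{th}}$ power is $G$, and we reject if there is none.
\end{enumerate}

\section{Layering the root}\label{sec:layers}

Let $H\in\C$ and $G=H^k$.
In order to tell the two graphs apart, we say that $u$ \emph{sees} $v$ if $uv\in E(G)$.
Fix a vertex $w$.
The \emph{height} of $v$ is $h(v):=d(w,v)$, and the \emph{layer} $L_i$ consists of the vertices of height $i$.
The sets $L_{\leq i}$, $L_{>i}$, etc.\ are the corresponding unions of layers.
For $m\leq h(v)$, the \emph{ancestors} of $v$ in $L_m$ form the set
\[A_m(v):=\{x\in L_m \mid d(x,v)=h(v)-m\}.\]
A \emph{parent} of $v$ is an ancestor of height $h(v)-1$.

\subsection{General results on layers}

The next lemma is essentially due to Bandelt and Mulder~\cite{BaM86}.
We include a proof.

\begin{lemma}\label{lem:layers}
The following hold for every $m\geq 0$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $C$ is a component of $H[L_{>m}]$ and $v\in C$, then $A_m(v)=N_H(C)$. Consequently, $d(x,v)=d(x,N_H(C))+h(v)-m$ for every $x\notin C$.
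\item The sets $A_m(v)$ are modules of $H[L_{\leq m}]$, and any two of them are disjoint or nested.
\item We have $H[L_m]\in\Co$. Each $A_m(v)$ is a clique if $H$ is ptolemaic, and a single vertex if $H$ is a block graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $A_m(v)\subseteq N_H(C)$.
For $s\in N_H(C)$, a shortest $ws$-path followed by a shortest $sv$-path of $H[C\cup\{s\}]$ is an induced path, hence a shortest path.
So $s\in A_m(v)$.

For (b) and (c) we may assume $m\geq 1$.
The sets $A_m(v)$ with $h(v)=m$ are singletons, so by (a) we only need to consider $v\in L_{m+1}$.
Also by (a), vertices of $L_m$ in the same component of $H[L_{\geq m}]$ have the same parents.
Let $t$ be a common parent of the vertices of $A_m(v)$.

(b) Suppose that $z\in L_m\setminus A_m(v)$ has a neighbour and a non-neighbour $y$ in $A_m(v)$.
Then $z,t,y,v$ is an induced path although $d(z,v)=2$.
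So $A_m(v)$ is a module.
Suppose that $v,v'\in L_{m+1}$ have a common parent, and that $x\in A_m(v)\setminus A_m(v')$ and $x'\in A_m(v')\setminus A_m(v)$.
Then $v,v'$ are non-adjacent by (a), and $\{v,x,t,x',v'\}$ induces a connected subgraph in which their distance exceeds two.
This is a contradiction.

(c) Every component of $H[L_m]$ is complete to a vertex of $L_{m-1}$, so it is in $\Co$.
Two vertices of $A_m(v)$, together with $t$ and $v$, induce a $C_4$ or a diamond.
\end{proof}

By Lemma~\ref{lem:layers}(a), all $u,v\in L_{\geq m}$ satisfy
\begin{equation}\label{eq:dist}
d(u,v)\leq h(u)+h(v)-2m+d\bigl(A_m(u),A_m(v)\bigr).
\end{equation}
Equality holds unless $u,v$ are in the same component of $H[L_{>m}]$, in which case $A_m(u)=A_m(v)$.

\subsection{A structure theorem}

\begin{theorem}\label{thm:next}
Let $\varepsilon\in\{0,1\}$, where $\varepsilon=0$ is permitted only if $k$ is odd or $H$ is ptolemaic.
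Let $i\geq k$ and let $C$ be a component of $G[L_{>i}]$.
A vertex of $C$ is in $L_{i+1}$ if and only if it sees all of $N_G(C)\cap L_{\leq i-\varepsilon}$.
\end{theorem}

\begin{proof}
Let $v\in C$ have height at least $i+2$.
It has an ancestor in $C\cap L_{i+1}$, which sees a vertex of $L_{i+1-k}\subseteq L_{\leq i-\varepsilon}$.
The vertex $v$ does not see that one.

Conversely, let $v\in C\cap L_{i+1}$, and let $x\in L_{\leq i-\varepsilon}$ see some $v'\in C$.
Put $m:=i+1-j$.
Every vertex of a path of length at most $k$ is within distance $j$ of one end.
Hence $C$ is contained in one component $\widehat C$ of $H[L_{\geq m}]$.
If $x\notin\widehat C$, then Lemma~\ref{lem:layers}(a) gives $d(x,v)\leq d(x,v')\leq k$.
If $x\in\widehat C$, then $x$ and $v$ have a common ancestor in $L_{m-1}$, and so $d(x,v)\leq 2j+1-(i-h(x))$.
This is at most $k$ unless $k$ is even and $h(x)=i$.

In this last case $\varepsilon=0$, so $H$ is ptolemaic.
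By~\eqref{eq:dist} and its equality case, we have $d(A_m(x),A_m(v'))\leq 1$, and two vertices of $C$ that see each other have a common ancestor in $L_m$.
The sets $A_m(\cdot)$ are cliques and modules, and $G[C]$ is connected.
Therefore all the ancestors of $C$ in $L_m$ have the same closed neighbourhood in $H[L_m]$.
It follows that $d(A_m(x),A_m(v))\leq 1$, and~\eqref{eq:dist} gives $d(x,v)\leq k$.
\end{proof}

\section{Well-structured roots for even \texorpdfstring{$k$}{k}}\label{sec:even}

In this section $k=2j$, the graph $H$ is distance-hereditary, and $G=H^k$ is not complete.

\begin{definition}
A vertex $w$ is a \emph{pole} of $H$ if its layers satisfy:
\begin{enumerate}[label=(P\arabic*),nosep]
\item\label{p1} $L_{\leq k}$ is a clique of $G$;
\item\label{p2} $d(u,v)\leq k+1$ for all $u\in L_{k+1}$ and $v\in L_{\leq k}$;
\item\label{p3} all vertices of $L_{k+1}$ have the same ancestors in $L_j$.
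\end{enumerate}
Its \emph{profile} is the sequence $(L_{\leq k},L_{k+1},L_{k+2},\dots)$.
\end{definition}

\begin{theorem}\label{thm:even}
Given $G$ and the profile of a pole of $H$, we can compute in $O(n^4)$ time a graph $G^*$ such that $G^*=(H^*)^{k+1}$ for some distance-hereditary $k^{\text{th}}$ root $H^*$ of $G$.
\end{theorem}

We first show that there is a pole whose profile is easy to guess (Section~\ref{sec:pole}).
Then we decide which pairs are at distance $k+1$, with the exception of some flexible pairs (Section~\ref{sec:cousins}).
Finally, we modify the root so that the flexible pairs behave as we choose (Section~\ref{sec:flex}).

\subsection{The choice of a pole}\label{sec:pole}

\begin{lemma}\label{lem:pole}
There are a pole $w$ of $H$ and a vertex $w'$ such that $L_{\leq k+1}=N_G[w]\cup N_G[w']$.
\end{lemma}

\begin{proof}
In this first paragraph, layers and ancestors are taken from a vertex of eccentricity $e>k$.
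Choose $w\in L_e$ such that $S:=A_{e-j}(w)$ is inclusion-minimal, and let $w'$ be a parent of $w$.
Let $A$ be the union of $S$ and of the components $C$ of $H[L_{>e-j}]$ with $N_H(C)\subseteq S$.
Every vertex of $A$ is within distance $j$ of $S$.
By minimality, those at distance exactly $j$, such as $w$, are at distance $j$ from \emph{every} vertex of $S$.
By Lemma~\ref{lem:layers}(a,b), a vertex outside $A$ has no neighbour in $A\setminus S$, and it is complete or anticomplete to $S$.
Hence every $z\notin A$ is at the same distance from all vertices of $S$, and $d(z,x)=d(z,S)+d(x,S)$ for $x\in A$.

Now take the layers from $w$.
We have $A\subseteq L_{\leq k}$.
For $z\notin A$ we have $h(z)=j+d(z,S)$ and $d(w',z)=h(z)-1$.
This proves the formula for $L_{\leq k+1}$, and shows that $A_j(u)=S$ for all $u\in L_{k+1}$, which is~\ref{p3}.
Every vertex of $L_{\leq k}$ is within distance $j$ of $S$, which gives~\ref{p2}.
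Finally, take two vertices of $L_{\leq k}$.
Either one of them is within distance $j$ of every vertex of $S$, or both are within distance $j-1$ of $S$.
The vertices of $S$ have a common neighbour, so in both cases the distance is at most $k$.
This is~\ref{p1}.
\end{proof}

\subsection{The case of cousins}\label{sec:cousins}

Fix a pole $w$.
By~\ref{p1}, every non-edge of $G$ has an end of height at least $k+1$.
So fix $i\geq k+1$ and put $m:=i-j$.
For $z\in L_{\geq m}$, we call $M(z):=A_m(z)$ the \emph{base} of $z$.
Two vertices \emph{touch} if their bases are at distance at most one.
Let $\Gamma$ be the graph on $L_{\geq m}$ whose edges are the touching pairs.
For $u\in L_i$ we denote by $u^-$ an arbitrary parent of $u$.
Note that $M(u^-)\subseteq M(u)$.

\begin{lemma}\label{lem:facts}\leavevmode
\begin{enumerate}[label=(F\arabic*),nosep]
\item\label{f1} Let $u\in L_i$. A vertex of $L_{i-1}$ sees $u$ if and only if it touches $u$. Another vertex $v\in L_i$ sees $u$ if and only if their bases meet. If they do not meet, then $d(u,v)=k+1$ if and only if $u$ and $v$ touch.
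\item\label{f2} A vertex of $L_{i+1}$ sees a vertex of $L_i$ only if their bases are equal. It sees a vertex of $L_{i-1}$ if and only if their bases meet.
\item\label{f3} Touching vertices have the same ancestors in $L_{m-1}$. Their bases are nested or complete to each other.
\item\label{f4} Let $u,v\in L_{\geq m}$ have the same height and the same ancestors in $L_{m-1}$. Every other vertex $z$ with $h(z)+h(u)\leq 2i-2$ sees both or neither.
\item\label{f5} $\Gamma$ is a cograph. The vertices of an induced $C_4$ of $\Gamma$ have pairwise disjoint bases.
\end{enumerate}
\end{lemma}

\begin{proof}
Items~\ref{f1} and~\ref{f2} follow from~\eqref{eq:dist} and its equality case, and~\ref{f3} follows from Lemma~\ref{lem:layers}(a,b).
For~\ref{f4}, if $z$ is in the component of $u$ or of $v$ in $H[L_{\geq m}]$, then it is within distance $h(z)+h(u)-2(m-1)\leq k$ of both.
Otherwise $d(z,u)=d(z,v)$ by Lemma~\ref{lem:layers}(a).

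Vertices with nested bases have nested closed neighbourhoods in $\Gamma$.
This proves the statement on $C_4$.
It also shows that, in an induced path $a,b,c,e$ of $\Gamma$, the bases of $b$ and $c$ are disjoint, hence complete to each other.
Then $M(a)$ cannot meet $M(b)$, as $a$ does not touch $c$.
Likewise $M(e)$ does not meet $M(c)$.
So the four bases are disjoint and they yield an induced $P_4$ in $H[L_m]$, against Lemma~\ref{lem:layers}(c).
\end{proof}

Two vertices of $L_i$ that do not see each other are \emph{cousins} if $i=k+1$ or if some vertex of $L_{i-1}$ sees both.
By~\ref{p3} or~\ref{f3}, cousins have the same ancestors in $L_{m-1}$.
So their distance is $k+1$ if they touch, and $k+2$ otherwise.

\begin{lemma}\label{lem:noncousins}
Let $u\in L_i$ and $v\in L_{\leq i}$ be distinct vertices that do not see each other and are not cousins.
Then $d(u,v)=k+1$ if and only if $i=k+1$ or some vertex of $L_{i-1}$ sees both.
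\end{lemma}

\begin{proof}
The case $i=k+1$ is~\ref{p2}, so let $i\geq k+2$.
Suppose $d(u,v)=k+1$.
Then $v$ is not in the component of $u$ in $H[L_{\geq i}]$, as otherwise they would have a common parent.
By Lemma~\ref{lem:layers}(a), some parent of $u$ sees $v$.

Conversely, let $z\in L_{i-1}$ see both.
Then $h(v)<i$, since $u,v$ are not cousins.
The vertices $z,u$ touch, so they are in one component $C$ of $H[L_{\geq m}]$.
If $v\notin C$, then $d(u,v)=d(z,v)+1\leq k+1$.
If $v\in C$, then $d(u,v)\leq i+h(v)-2(m-1)\leq k+1$.
\end{proof}

For $u\in L_i$, let $\Lambda(u):=N_G(u)\cap L_{<i}$.
The \emph{class} of $u$ is $T(u):=\{z\in L_i\mid \Lambda(z)=\Lambda(u)\}$, and we write $\Lambda(T)$ for the common value on a class $T$.
Every other member of $T(u)$ sees $u^-$, and so touches $u$.
For cousins $u,v$ we put
\[T:=T(u),\quad T':=T(v),\quad \Sigma:=\Lambda(u)\cap\Lambda(v),\quad X:=\Lambda(u)\setminus\Lambda(v),\quad Y:=\Lambda(v)\setminus\Lambda(u).\]
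By~\ref{f4} we have $X\cup Y\subseteq L_{i-1}$.
If $u,v$ touch, then $u^-,v^-\in\Sigma$.
Otherwise $u^-\in X$ and $v^-\in Y$.
In particular, $d(u,v)=k+1$ whenever $X$ or $Y$ is empty.

We are left with the \emph{crossing} cousins, those for which $X$ and $Y$ are both nonempty.
In this case all $u'\in T$ and $v'\in T'$ are crossing cousins, because their bases cannot be nested.
Either all these pairs touch or none does.
Indeed, if $u'\in T$ touched $v$ and $u$ did not, then $u,u',v,y$ would be an induced $P_4$ of $\Gamma$ for $y\in Y$, and the same argument applies to $T'$.
We call $T,T'$ \emph{coupled} if these pairs do not touch, that is, if they are at distance $k+2$.

\begin{lemma}\label{lem:D}
Let $u,v$ be cousins that do not touch.
Delete their common neighbours from $\Gamma$, and let $D_u,D_v$ be the components of $u$ and $v$ in the resulting graph.
Then $D_u\neq D_v$.
Every vertex $z$ of $\Gamma$ outside $D:=D_u\cup D_v$ satisfies one of the following:
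\begin{enumerate}[label=(\roman*),nosep]
\item $z$ touches no vertex of $D$;
\item $M(z)$ is disjoint from, and complete to, the base of every vertex of $D$;
\item $M(z)$ strictly contains the base of every vertex of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected cograph has diameter at most two, so $D_u\neq D_v$.
If (i) fails, then $z$ touches both $u$ and $v$.
It touches all of $D_u$, as otherwise some edge $ab$ of $D_u$ would give an induced path $v,z,a,b$.
Likewise it touches all of $D_v$.
Suppose that (ii) fails too, say $M(z)$ meets $M(a)$ with $a\in D_u$.
Every $b\in D_v$ touches $z$ but not $a$.
This forces $M(a)\subsetneq M(z)$, and by~\ref{f3} it also forces $M(b)$ to meet $M(z)$.
The same argument with the two sides exchanged gives (iii).
\end{proof}

Note that $T\cup X\subseteq D_u$ and $T'\cup Y\subseteq D_v$.
Moreover, the ancestors in $L_{\geq m}$ of a vertex of $D_u$ touch that vertex and do not touch $v$, so they are in $D_u$.
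The same holds for $D_v$.

A vertex is \emph{uniform} on a set if it sees all of it or none of it.

\begin{definition}
A \emph{witness} for two crossing classes $T,T'$ is
\begin{enumerate}[label=(W\arabic*),nosep]
\item\label{w1} a vertex of $L_i\setminus(T\cup T')$ that sees all of $\Sigma$, and that sees none of $X$ or none of $Y$; or
\item\label{w2} a vertex of $L_{i+1}$ that sees some vertex of $T\cup T'$ and some vertex of $X\cup Y$.
\end{enumerate}
The pair $T,T'$ is \emph{flexible} if it has no witness, and every vertex outside $T\cup T'\cup X\cup Y$ is uniform on $T\cup T'$ and uniform on $X\cup Y$.
\end{definition}

Cousins, classes, witnesses and flexible pairs depend only on $G$ and on the profile.

\begin{lemma}\label{lem:witness}
Crossing classes with a witness are coupled.
If $T,T'$ are coupled and have no witness, then they are flexible and $D\cap L_{\geq i}=T\cup T'$.
\end{lemma}

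\begin{proof}
Suppose that $T,T'$ are not coupled, and let $x\in X$, $y\in Y$.
Then $x$ touches $y$, since otherwise $x,u,v,y$ is an induced $P_4$ of $\Gamma$.

Let $z$ be as in~\ref{w1}, and assume by symmetry that it sees none of $Y$.
It sees $u^-,v^-\in\Sigma$, so it touches $u$ and $v$.
It touches $x$, since otherwise $z,u,x,y$ is an induced $P_4$.
As $x$ was arbitrary, $\Lambda(u)\subseteq\Lambda(z)$.
Since $z\notin T$, there is $s\in\Lambda(z)\setminus\Lambda(u)$, and $s\in L_{i-1}$ by~\ref{f4}.
We have $s\notin Y$, so $s$ touches neither $u$ nor $v$.
Then $s,z,v,y$ or $s,y,v,u$ is an induced $P_4$, a contradiction.

Let $z$ be as in~\ref{w2}.
We may assume that it sees $u$ and some $s\in X\cup Y$.
By~\ref{f2}, $M(s)$ meets $M(u)$, which is complete to $M(v)$.
So $s$ touches both $u$ and $v$, a contradiction.
This proves the first statement.

Now let $T,T'$ be coupled, with no witness.
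A vertex of $D\cap L_i$ sees all of $\Sigma$, by Lemma~\ref{lem:D} and~\ref{f4}, and it sees none of $X$ or none of $Y$.
Hence it is in $T\cup T'$.
A vertex of $D\cap L_{i+1}$ would then have a parent in $T\cup T'$ and a grandparent in $X\cup Y$, and so it would be a witness.
By passing to ancestors, we conclude that $D\cap L_{\geq i}=T\cup T'$.

Let $z\notin T\cup T'\cup X\cup Y$.
If $h(z)<i$, then $z$ is uniform on $T\cup T'$ by the definition of $X$ and $Y$, and on $X\cup Y$ by~\ref{f4}.
Otherwise $z\notin D$, and we apply Lemma~\ref{lem:D}.
In case (i), $z$ sees nothing in $T\cup T'\cup X\cup Y$.
In cases (ii) and (iii), equality holds in~\eqref{eq:dist}, so the distance from $z$ to a vertex of $D$ depends only on the height of that vertex.
\end{proof}

\subsection{The flexible case}\label{sec:flex}

\begin{lemma}\label{lem:group}
If $T,T'$ and $T,T''$ are flexible pairs with $T'\neq T''$, then $\Lambda(T')\setminus\Lambda(T)=\Lambda(T'')\setminus\Lambda(T)$, and $T',T''$ is a flexible pair.
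\end{lemma}

\begin{proof}
Let $\Sigma',X',Y'$ and $\Sigma'',X'',Y''$ be the sets associated with the two pairs.
Suppose that $T''$ sees none of $X'\cup Y'$.
Then $X'\subseteq X''$.
By uniformity $T'$ sees none of $X''$, so $X'=X''$ and $\Sigma'=\Sigma''$.
But then the vertices of $T''$ are witnesses for $T,T'$.
Hence $T''$ sees all of $X'\cup Y'$.
This gives $X'\cap X''=\emptyset$ and $Y'\subseteq Y''$, and by symmetry $Y'=Y''=:Y$.

Put $\Omega:=\Lambda(T)\cup Y$.
Then $\Lambda(T')=\Omega\setminus X'$ and $\Lambda(T'')=\Omega\setminus X''$.
Both contain $Y$, and their traces on $L_{i-1}$ are incomparable, so $T',T''$ are crossing.
The vertices of $T$ see none of $T'\cup T''$ and all of $X'\cup X''$.
The vertices of $Y$ see all of $T'\cup T''$, and also all of $X'\cup X''$, through a common ancestor in $L_{m-1}$.
For the remaining vertices, the required uniformity follows from that of the two given pairs.

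A witness of type~\ref{w1} for $T',T''$ would therefore see all of $Y$ and none of $X'$, against the uniformity on $X'\cup Y$.
A witness of type~\ref{w2} would also be a witness for $T,T'$.
\end{proof}

Thus the classes that occur in flexible pairs split into \emph{groups}, and two classes form a flexible pair exactly when they are in the same group.
Consider a group $T_1,\dots,T_r$, where $r\geq 2$.
By Lemma~\ref{lem:group} and its proof, $\Lambda(T_a)=\Omega\setminus Y_a$ for a common set $\Omega$ and pairwise disjoint nonempty sets $Y_a\subseteq\Omega\cap L_{i-1}$.
Put $P:=\bigcup_a T_a$ and $R:=\bigcup_a Y_a$.
Every vertex outside $P\cup R$ is uniform on $P$ and uniform on $R$.

The \emph{demand} $t_a$ is the number of distinct closed neighbourhoods in the graph $G[T_a]$, where for $k=2$ we count only the inclusion-minimal ones.
A pair $ab$ is \emph{admissible} if $t_a\leq|Y_b|$ and $t_b\leq|Y_a|$.
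Its weight is $t_a+t_b$.

\begin{lemma}\label{lem:exchange}
Let $\mu^*$ be a maximum-weight matching of admissible pairs of the group.
There is a distance-hereditary $k^{\text{th}}$ root $H'$ of $G$, with pole $w$ and the same layers, in which the coupled pairs of the group are exactly those of $\mu^*$.
Moreover, $\max\{k,d_{H'}\}=\max\{k,d_H\}$ on all pairs of vertices that are not contained in $P$.
\end{lemma}

\begin{proof}
We cut out the part of $H$ that carries the group, and we rebuild it.
Let $U$ be the union of the bases of the vertices of $P\cup R$.
We will use the following observation.
If $T_a,T_b$ are not coupled, then any $u\in T_a$, $v\in T_b$, $y\in Y_a$ and $x\in Y_b$ form an induced cycle $u,v,y,x$ of $\Gamma$, as in the proof of Lemma~\ref{lem:witness}.
By~\ref{f5} their bases are disjoint.

\begin{claim}\label{cl:outside}
If $z\in L_{\geq i}\setminus P$, then either $U\subseteq M(z)$, or $M(z)$ is disjoint from $U$ and is complete or anticomplete to it.
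\end{claim}

\begin{proofclaim}
No vertex of $L_{i+1}$ sees a vertex of $P$.
Otherwise it would see all of $P$, and by~\ref{f2} vertices of different classes would have the same base.
So we may replace $z$ by an ancestor and assume $z\in L_i\setminus P$.
It suffices to prove the claim for the bases of $T_a\cup T_b\cup Y_a\cup Y_b$, for all $a\neq b$.
If $T_a,T_b$ are coupled, this follows from Lemmas~\ref{lem:witness} and~\ref{lem:D}.
Otherwise, it suffices to prove it for the four bases of an arbitrary cycle $u,v,y,x$ as above.

Suppose that $z$ sees all of $P$.
Then $M(z)$ meets, hence contains, the disjoint sets $M(u)$ and $M(v)$.
Each of $x,y$ touches exactly one of $u,v$, so by~\ref{f3} its base is contained in $M(z)$ as well.

From now on $z$ sees none of $P$, so $M(z)$ is disjoint from $M(u)$ and $M(v)$.
Suppose that $z$ touches both of $u,v$ or neither.
Then $M(z)$ is complete or anticomplete to $M(u)\cup M(v)$, and so it cannot meet $M(x)$ or $M(y)$.
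By uniformity on $R$, $z$ touches both of $x,y$ or neither.
Since $\Gamma$ has no induced $P_4$, $z$ touches all four vertices or none, as required.

It remains to exclude that $z$ touches, say, $v$ but not $u$.
In this case $v^-$ sees $u$ and $z$, so $u,z$ are cousins and $T_a,T(z)$ are coupled.
We show that they have no witness.
By Lemma~\ref{lem:witness} they are then flexible, contradicting $z\notin P$.

Apply Lemma~\ref{lem:D} to $u,z$, with $D=D_u\cup D_z$.
The vertex $v$ touches both, and $M(v)\cap M(u)=\emptyset$, so $v$ satisfies (ii).
The vertex $x$ does not touch $v$, so $x\notin D$.
It touches $u$, and $M(x)\cap M(u)=\emptyset$, so $x$ satisfies (ii) too.
The vertices of $D_z\cap L_{i-1}$ touch $v$ but not $u$, so
\[\Lambda(z)\setminus\Lambda(u)\ \subseteq\ D_z\cap L_{i-1}\ \subseteq\ Y_a.\]
Let $z'$ be a witness of type~\ref{w1} for $T_a,T(z)$.
Both $z$ and $z'$ see $x$ and are outside $T_a$, so both see all of $Y_a$.
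Hence $z'$ sees $z^-$ and, being a witness, it does not see $u^-$.
By Lemma~\ref{lem:D}, $z'\in D_z$.
Now $z$ and $z'$ both see all of $D_z\cap L_{i-1}$, and they touch the same vertices outside $D_z$.
With~\ref{f4} we get $z'\in T(z)$, a contradiction.

A witness $z'$ of type~\ref{w2} sees a vertex of $T(z)$, since it sees none of $P$.
By~\ref{f2} it has the same base as that vertex, so it sees nothing in $D_u\cap L_{i-1}$.
Thus it sees a vertex of $\Lambda(z)\setminus\Lambda(u)\subseteq Y_a$, and by uniformity it sees $x$.
Then $M(x)$ meets the base of a vertex of $D$, against (ii).
\end{proofclaim}

Let $Z$ be the union of $U$ and of the components $C$ of $H[L_{>m}]$ with $N_H(C)\subsetneq U$.
The base of a vertex of $T_a$ is disjoint from that of a vertex of $Y_a$, so $P\cup R\subseteq Z$.
The \emph{level} of a vertex $g\in L_{\geq m}$ is $\lambda(g):=h(g)-m$, and $Z_s$ denotes the set of vertices of $Z$ of level $s$.
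By Claim~\ref{cl:outside}, $Z_j=P$ and there is no higher level in $Z$.
Put $N:=Z_{j-1}\setminus R$.
All vertices of $Z$ have the same set $S$ of ancestors in $L_{m-1}$.

For each $a$ we define a subgraph $B_a$ of $H[Z]$.
Choose one representative in $T_a$ for each closed neighbourhood of $G[T_a]$.
By~\ref{f1} the representatives have distinct bases, and the minimal bases among them correspond to the minimal closed neighbourhoods.
Let $F_a$ contain one vertex from each of these minimal bases.
It is a clique, because the members of $T_a$ touch each other.
Let $B_a$ be induced by $F_a$ and by one path of length $j$ from each representative to $F_a$.
Outside $F_a$, these paths lie in different components of $H[L_{>m}]$.
Hence $B_a$ has exactly $t_a$ vertices of level $j-1$, both for $j=1$ and for $j\geq 2$.
The graphs $B_a$ are pairwise disjoint.
Let $\beta_s$ be their total number of vertices of level $s$.

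Let $\mu$ be the set of pairs of the group that are coupled in $H$.
If $ab\in\mu$, then the vertices of level $j-1$ of $B_a$ are in $Y_b$.
So $\mu$ is a matching of admissible pairs.
We may assume $\mu\neq\mu^*$.
Let $q$ and $q^*$ be the numbers of classes left uncovered by $\mu$ and by $\mu^*$.

\begin{claim}\label{cl:count}
The following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every vertex of $N$ sees all of $P$.
\item The classes not covered by $\mu^*$ have total demand at most $|N|$.
\item $|Z_s|\geq\beta_s+q^*$ for $0\leq s\leq j-2$.
\item If $N\neq\emptyset$, then $|Z_s|\geq\beta_s+1$ for $1\leq s\leq j-2$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
(a) Otherwise some $z\in N$ sees none of $P$, and so $M(z)$ meets the base of some $y\in Y_a$.
If $b\neq a$ and $ab\notin\mu$, then $M(y)$ is complete to the bases of $T_b$, and $z$ sees $T_b$.
So $T_a$ is coupled with every other class.
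Then $r=2$ and $\mu$ consists of the only pair, whence $\mu=\mu^*$.

(b) If $\mu$ does not cover $a$, then the $t_a$ vertices of level $j-1$ of $B_a$ touch all of $P$, so they are in $N$.
The uncovered demand of $\mu^*$ is at most that of $\mu$.

(c) An augmenting path would increase the weight of $\mu^*$.
So $\mu^*$ has maximum cardinality, and $q^*\leq q$.
For each $a$ not covered by $\mu$, take $y_a\in Y_a$ and a shortest path from $y_a$ to its base.
By the observation on induced cycles, these bases are disjoint from each other and from the bases of $P$.
So we get $q$ disjoint paths in $Z$ that avoid all the graphs $B_b$.

(d) If $q\geq 1$, use one of these paths.
If $q=0$, take $z\in N$.
Its base differs from that of every $u\in P$, since $z$ touches the class coupled with $T(u)$.
So the ancestors of $z$ of positive level avoid all the graphs $B_b$.
\end{proofclaim}

We now build a graph $J$.
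Start from disjoint copies of the graphs $B_a$.
For each $a$ not covered by $\mu^*$, add a path $\Pi_a$ with one vertex of each level $0,\dots,j-1$.
Make all vertices of level $0$ pairwise adjacent, with two exceptions: $F_a$ is anticomplete to $F_b$ if $ab\in\mu^*$, and $F_a$ is anticomplete to $\Pi_a$.
If $q^*=0$ and $N\neq\emptyset$, add a path $\Pi_0$ with one vertex of each level $\min\{1,j-1\},\dots,j-1$, and join its first vertex to all other vertices of level $0$.
Finally, add an apex adjacent to all vertices of level $0$.

We name the vertices of $J$, other than the apex, by distinct vertices of $Z$ of the same level.
\begin{itemize}[nosep]
\item The representatives keep their names.
\item The vertices of level $j-1$ of $B_a$ get names from $Y_b$ if $ab\in\mu^*$, and from $N$ if $a$ is uncovered.
\item The last vertex of $\Pi_a$ gets a name from $Y_a$, and that of $\Pi_0$ gets a name from $N$.
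\item The vertices of level $s\leq j-2$ get arbitrary names from $Z_s$.
\end{itemize}
There are enough names, by admissibility and Claim~\ref{cl:count}.
Each unused vertex of $P$ is added as a true twin of its representative.
Each unused vertex of $Y_a$, of $N$, or of $Z_s$ with $s\leq j-2$ is added as a true twin of a vertex named from the same set; such a vertex exists by construction.

The graph $J$ is distance-hereditary.
Indeed, $B_a$ with the apex is isomorphic to a connected induced subgraph of $H$, where a vertex of $S$ plays the role of the apex.
These graphs are attached by split compositions to a complete graph minus a matching, in which the apex is universal.
The first vertex of $\Pi_0$ is a twin of the apex, and all other additions are pendant vertices or twins.

In $J$, the distances between representatives of one class are as in $H$.
Vertices of different classes $T_a,T_b$ are at distance $k+2$ if $ab\in\mu^*$, and $k+1$ otherwise.
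A vertex of $T_a$ is at distance $k+1$ from those of $Y_a$, and at most $k$ from the rest of $Z\setminus P$.
Two vertices of $Z\setminus P$ are at distance at most $k$, through the apex.
By Claim~\ref{cl:count}(a), and using paths through $S$, the pairs of $Z$ at distance at most $k$ are therefore the same in $J$ and in $H$.

Pick $u_0\in P$ and $c\in M(u_0)$.
The graph $H_0:=H-(Z\setminus\{c\})$ is connected, because every remaining component of $H[L_{>m}]$ keeps a neighbour in $L_m$.
Let $H'$ be the split composition of $H_0$ at $c$ and of $J$ at its apex.
It is a distance-hereditary graph on $V(G)$, and the distances between vertices outside $Z$ are unchanged.
For $z\notin Z$ and $g\in Z$ we have $d_{H'}(z,g)=d_H(z,c)+\lambda(g)$.
Let $O$ be the union of the components of $H[L_{\geq m}]$ that meet $Z$.
There are four cases.
\begin{itemize}
\item If $z\notin O$, then $d_H(z,g)=d_H(z,S)+1+\lambda(g)=d_{H'}(z,g)$.
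\item If $z\in O$ and $\lambda(z)\geq j$, then by Claim~\ref{cl:outside} all vertices of $U$ are at the same distance ($0$, $1$ or $2$) from $M(z)$. Equality holds in~\eqref{eq:dist}, so again $d_H(z,g)=d_{H'}(z,g)$.
\item If $z\in O$ and $\lambda(z)+\lambda(g)\leq k-2$, then both distances are at most $k$.
\item Otherwise $z\in O\cap L_{i-1}$ and $g\in P$, and both distances are at most $k+1$. By uniformity, $z$ sees $g$ if and only if it touches $u_0$. Since $z\notin Z$, its base is not contained in $M(u_0)$. So $z$ touches $u_0$ if and only if $d_H(M(z),c)\leq 1$, that is, $d_{H'}(z,g)\leq k$.
\end{itemize}
Hence $(H')^k=G$, and $\max\{k,d\}$ is unchanged on the pairs not contained in $P$.
Since $m>j$, the first case shows that all distances from $L_{\leq j}$ are unchanged.
So the layers are the same, and $w$ is still a pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
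For every $i\geq k+1$, compute the cousins, the witnesses and the groups.
This takes $O(n^2)$ time per pair of vertices.
Compute a matching $\mu^*$ for every group, in $O(n^3)$ total time~\cite{Law76}.
Let $G^*$ be obtained from $G$ by adding the pairs that Lemma~\ref{lem:noncousins} puts at distance $k+1$, and all pairs of cousins except the crossing ones whose classes have a witness or are matched in some $\mu^*$.

Apply Lemma~\ref{lem:exchange} to the groups one after the other, and let $H^*$ be the final root.
The groups stay the same, because the profile does.
Their sets $P$ are pairwise disjoint, so no step changes the coupled pairs of another group.
By Lemmas~\ref{lem:noncousins} and~\ref{lem:witness}, applied to $H^*$, we have $(H^*)^{k+1}=G^*$.
\end{proof}

\section{Steps~\ref{s1} and~\ref{s2}: Computing the large distances}\label{sec:distances}

\begin{theorem}\label{thm:distances}
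We can compute a list of functions such that, if $G$ has a $k^{\text{th}}$ root in $\C$, then the list contains $(d_H-k)^+$ for some such root $H$.
If $k$ is odd or $\C$ contains only ptolemaic graphs, then the list has at most one member and is computed in $O(n^4)$ time.
Otherwise it has at most $n^2$ members and is computed in $O(n^6)$ time.
\end{theorem}

\begin{proof}
In the first case we use Theorem~\ref{thm:next} with $\varepsilon=0$.
For every vertex $w$, we start from $L_{\leq k}=N_G[w]$ and obtain the layers $L_{k+1},L_{k+2},\dots$ in $O(n^2)$ time each.

In the second case we use it with $\varepsilon=1$, which requires both $L_{\leq k}$ and $L_{\leq k+1}$ as a starting point.
We try all pairs $w,w'$.
For the pair of Lemma~\ref{lem:pole}, these two sets are known, so we obtain the profile of a pole.
Theorem~\ref{thm:even} then gives $G^*=(H^*)^{k+1}$ for some root $H^*$.
Now $G$ and $G^*$ give the two starting sets for \emph{every} vertex of $H^*$, and we obtain $(d_{H^*}-k)^+$ as before.
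This takes $O(n^4)$ time per pair.
A trial is discarded if it leaves a vertex without a layer or gives an asymmetric function.
\end{proof}

\section{Step~\ref{s3}: The pruning}\label{sec:pruning}

\begin{theorem}\label{thm:tdr}
\TDR\ can be solved with $O(|V|^4)$ arithmetic operations.
\end{theorem}

Theorems~\ref{thm:A} and~\ref{thm:B} follow from Theorems~\ref{thm:distances} and~\ref{thm: tdr-placeholder}.
\end{document}
```

The listing above stops early at Section 6. Replace everything from `\section{Step~\ref{s3}: The pruning}` onward with the following.

```latex
\section{Step~\ref{s3}: The pruning}\label{sec:pruning}

\begin{theorem}\label{thm:tdr}
\TDR\ can be solved with $O(|V|^4)$ arithmetic operations.
\end{theorem}

Theorems~\ref{thm:A} and~\ref{thm:B} follow from Theorems~\ref{thm:distances} and~\ref{thm:tdr}.
Indeed, if $H$ is a $k^{\text{th}}$ root of $G$ in $\C$, then the instance with zero weights and $\delta=(d_H-k)^+$ has a solution, and each of its solutions is a $k^{\text{th}}$ root of $G$.

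An integer $t\geq 1$ is \emph{allowed} for a pair $uv$ if $\delta(u,v)=(\omega_u+\omega_v+t-k)^+$.
The pair is \emph{far} if $\delta(u,v)>0$.
A far pair allows at most one value, and any other pair allows exactly $1,\dots,k-\omega_u-\omega_v$.
In particular, the allowed values form an interval.

\subsection{Reduction rules}

We say that $u$ \emph{covers $v$ with shift $s\geq 0$} if $\delta(v,x)=(\delta(u,x)-s)^+$ for all $x\notin\{u,v\}$.
There are three kinds of candidates, each with its own reduction.
We use them only when $|V|\geq 3$.
\begin{itemize}
\item A \emph{twin candidate} is a pair $u,v$ that allows $1$ or $2$, where $\omega_u\geq\omega_v$ and $u$ covers $v$ with shift $\omega_u-\omega_v$.
The reduction deletes $v$.
We lift a solution by adding $v$ as a twin of $u$, true if $1$ is allowed and false otherwise.
\item A \emph{short candidate} is an ordered pair $(c,q)$ that allows $1$, where $\omega_q>\omega_c$ and $q$ covers $c$ with shift $\omega_q-\omega_c-1$.
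The reduction deletes $c$.
We lift a solution by making $c$ pendant at $q$.
\item A \emph{long candidate} is an ordered pair $(c,q)$ that allows $1$, where $\omega_q\leq\omega_c$ and $c$ covers $q$ with shift $\omega_c+1-\omega_q$.
The reduction deletes $q$ and increases $\omega_c$ by one.
We lift a solution by renaming $c$ as $q$, and then making $c$ pendant at $q$.
\end{itemize}
Since $(t^+-s)^+=(t-s)^+$ for $s\geq 0$, all distances in a lifted graph are allowed.
The last two lifts stay in $\C$, and the first one preserves distance-heredity.

Conversely, twins of a solution form a twin candidate.
If $c$ is pendant at $q$ in a solution, then $(c,q)$ is a short or a long candidate.
A reduction is \emph{safe} if it preserves the existence of a solution.
A twin or short reduction is safe if, in some solution, the deleted vertex is not a cut-vertex.
For long reductions we have the following criterion.

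\begin{lemma}\label{lem:long}
Suppose that in some solution $c$ is pendant at a vertex $q_0$ with $\omega_{q_0}\leq\omega_c$.
If $(c,q)$ is a long candidate with $\omega_q$ maximum, then its reduction is safe.
\end{lemma}

\begin{proof}
Note that $(c,q_0)$ is a long candidate, so $\omega_{q_0}\leq\omega_q$.
If $q\neq q_0$, exchange the names of $q$ and $q_0$ in the solution.
For $x\notin\{c,q,q_0\}$, the new distance between $q$ and $x$ is allowed because $c$ covers $q$.
The new distance between $q_0$ and $x$ is allowed because $\delta(q_0,x)=(\delta(q,x)-\omega_q+\omega_{q_0})^+$.
The distance between $q$ and $q_0$ is unchanged, and $1$ is allowed for $cq$.
Finally, let $t\geq 2$ be the old distance between $c$ and $q$.
Both $1$ and $t$ are allowed for $cq$, so $\omega_c+\omega_q+t\leq k$.
Hence $t$ is allowed for $cq_0$.

So there is a solution in which $c$ is pendant at $q$.
Deleting $c$ and renaming $q$ as $c$ gives a solution of the reduced instance.
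\end{proof}

We call this the \emph{greedy reduction at $c$}.

A \emph{filling} of $K\subseteq V$ is a graph of $\Co$ on $K$ whose edges allow $1$ and whose non-edges allow $2$.
Finding one is a graph sandwich problem~\cite{GKS95}, which the usual recursion solves in $O(|K|^3)$ time, as follows.
We fail if some pair allows neither value.
If the graph of the pairs that do not allow $2$ is disconnected, then we fill its components separately.
Otherwise every filling is connected, and if $|K|\geq 2$ we use Theorem~\ref{thm:known}(3) as needed.
For edgeless graphs we fail, and for $P_3$-free graphs we try the complete graph.
For $(P_4,C_4)$-free graphs we make universal any vertex that can be, and fill the rest.
For cographs we fill separately the components of the graph of the pairs that do not allow $1$, and join them.
We fail if the required vertex or partition does not exist.
This is correct because $\Co$ is hereditary.

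\subsection{The last layer}

For an ordered far pair $(u,v)$, put $e(u,v):=\delta(u,v)+k-\omega_u$.
This equals $d(u,v)+\omega_v$ in every solution.
If there is a far pair, let $\rho$ be the maximum of $e$, let it be attained by a pair with second vertex $w$, and put
\[\ell:=\rho-\omega_w,\qquad L:=\{u\mid uw\text{ is far and } e(u,w)=\rho\}.\]
The vertices of $L$ are at distance $\ell$ from $w$ in every solution.
A vertex $z$ is \emph{spare} if $\omega_z+\rho\leq k$.
A spare vertex is in no far pair, since that would give $e(z,\cdot)>\rho$.
In particular, no vertex of $L\cup\{w\}$ is spare.
Moreover,
\begin{equation}\label{eq:ecc}
t+\omega_v\leq\rho\quad\text{whenever $u$ is not spare and $t$ is allowed for $uv$.}
\end{equation}
For a far pair this is the definition of $\rho$, and otherwise $t+\omega_v\leq k-\omega_u<\rho$.

\begin{lemma}\label{lem:base}
Suppose that $\ell\leq 1$, or that there is no far pair and $w$ is a vertex of maximum weight.
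If there is a solution, then there is one in which $w$ is universal.
\end{lemma}

\begin{proof}
Take a solution.
In the first case $\ell=1$, and $w$ has maximum weight by~\eqref{eq:ecc}.
Let $v$ be at distance at least two from $w$.
The pair $vw$ is not far, so $\omega_v+\omega_w+2\leq k$.
Also $v$ is in no far pair, since in the first case it is spare.
So every pair that contains $v$ allows both $1$ and $2$.
Delete all such vertices $v$, and add them back as pendant vertices at $w$.
\end{proof}

In this situation, we only need to check that all pairs $wv$ allow $1$ and to find a filling of $V\setminus\{w\}$.
\emph{From now on $\ell\geq 2$.}

A \emph{partial solution} is a graph of $\C$, on a subset of $V$ that omits only spare vertices, in which all distances are allowed.
Spare vertices are in no far pair, so twins and pendant vertices of a partial solution still give candidates.
A partial solution is \emph{trimmed} if its vertices at distance at least $\ell$ from $w$ are exactly those of $L$.

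\begin{lemma}\label{lem:trim}
Every solution has an induced subgraph that is a trimmed partial solution.
Conversely, let $Q$ be a partial solution in which some $c\in L$ is expandable.
Adding all missing vertices as false twins of $c$ gives a solution.
\end{lemma}

\begin{proof}
Let $v\notin L$ be at distance at least $\ell$ from $w$ in a solution.
The pair $vw$ is not far, so $\omega_v+\ell+\omega_w\leq k$ and $v$ is spare.
Deleting all these vertices leaves a connected graph, which proves the first statement.

For the second one, the new graph is in $\C$.
Let $z$ be a missing vertex.
For $x\in V(Q)\setminus\{c\}$ we have $\omega_z+d(c,x)+\omega_x\leq\omega_z+\rho\leq k$ by~\eqref{eq:ecc}.
Also $2+\omega_c\leq\ell+\omega_c\leq\rho$, by~\eqref{eq:ecc} with $u=w$.
Spare vertices are lighter than $c$.
Hence $2$ is allowed between $z$ and $c$, and between any two missing vertices.
\end{proof}

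We call the second operation \emph{completing $Q$ at $c$}.

\begin{lemma}\label{lem:indep}
If $L$ contains no twin candidate, then in every trimmed partial solution $L$ is an independent set of expandable vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layers}(a,c), each component of the last layer is a module that induces a cograph.
If it had more than one vertex, then it would contain twins.
So the neighbours of a vertex of $L$ are its parents, and we conclude by Lemma~\ref{lem:layers}(c).
\end{proof}

We reach this situation by reducing twin candidates inside $L$ as long as possible.
This leaves a nonempty set $L'\subseteq L$, and it does not change $\rho$, $w$, $\ell$ or the spare vertices.
The \emph{bundle} of $c\in L'$ consists of $c$ and of all the vertices that were merged into it, directly or not.

\begin{lemma}\label{lem:bundle}
The instance has a solution if and only if the reduced instance has a solution and every bundle has a filling.
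The former solution can be built from the latter data.
\end{lemma}

\begin{proof}
Let $Q$ be a trimmed partial solution of the instance.
Then $Q-(L\setminus L')$ is one of the reduced instance, and by Lemmas~\ref{lem:indep} and~\ref{lem:trim} it can be completed.
Lifting this solution gives a graph in which all distances are allowed and each bundle is a module.
So every pair inside a bundle $K$ allows $1$ or $2$.
The allowed values form an interval, hence the non-edges of $Q[K]$ allow $2$.
By Lemma~\ref{lem:layers}(c), $Q[K]$ is a filling.

Conversely, trim a solution of the reduced instance and complete it at some vertex of $L'$.
Then substitute for each $c\in L'$ a filling of its bundle.
By Lemma~\ref{lem:indep} the result is in $\C$.
The distances inside a bundle are allowed.
All other distances are the same as those obtained by lifting the twin reductions.
\end{proof}

\subsection{Finding a safe reduction}

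In this part we assume that the instance has a solution and that $L$ contains no twin candidate.
After completing a trimmed partial solution, no vertex of $L$ is a cut-vertex.
So the reduction of any short candidate $(c,q)$ with $c\in L$ is safe.
\emph{We assume from now on that there is no such candidate.}

For $b\leq\omega_u$, put $\delta_b(u,x):=(\delta(u,x)-\omega_u+b)^+$.
This equals $(b+\omega_x+d(u,x)-k)^+$ in every partial solution containing $u$ and $x$.
For distinct $c,c'\in L$, we write $c'\prec c$ if $2$ is allowed for $cc'$ and
\[\delta_b(c',x)\geq\delta_b(c,x)\quad\text{for all } x\notin\{c,c'\},\qquad\text{where } b=\min\{\omega_c,\omega_{c'}\}.\]
These inequalities then hold for every smaller $b$ as well.

\begin{lemma}\label{lem:source}
There is $c\in L$ such that no $c'\in L$ satisfies $c'\prec c$.
For any such $c$, the set $N_Q(c)$ is a module in every trimmed partial solution $Q$.
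\end{lemma}

\begin{proof}
Otherwise there is a cycle $c_0,c_1,\dots,c_p=c_0$, with $p\geq 2$ distinct vertices, such that $c_{s+1}\prec c_s$ for all $s$.
We may assume that $c_0$ has the least weight $b$ on it.
For $x$ outside the cycle, $\delta_b(\cdot,x)$ is nondecreasing around the cycle, hence constant.
For $x=c_s$ with $2\leq s<p$, we have
\[\delta_b(c_0,x)\leq\dots\leq\delta_b(c_{s-1},x)=(b+\omega_x+2-k)^+\leq\delta_b(c_{s+1},x)\leq\dots\leq\delta_b(c_p,x).\]
The equality holds because $2$ is allowed for $c_{s-1}c_s$, and the next inequality holds because $L$ is independent.
So $\delta_b(c_0,x)=\delta_b(c_1,x)$ for all $x\notin\{c_0,c_1\}$.
Thus $c_0,c_1$ is a twin candidate, a contradiction.

If $c'\in L\setminus\{c\}$ had $N_Q(c')\subseteq N_Q(c)$, then we would have $c'\prec c$.
By Lemma~\ref{lem:layers}(b), each $N_Q(c')$ therefore contains $N_Q(c)$ or is disjoint from it.
The same lemma shows that $N_Q(c)$ is a module of $Q-L$.
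\end{proof}

Fix such a vertex $c$.
For the analysis only, fix a trimmed partial solution $Q$ and put $M:=N_Q(c)$.
It induces a cograph, and $d(c,x)=d(q,x)+1$ for all $q\in M$ and $x\in V(Q)\setminus(M\cup\{c\})$.
If $|M|\geq 2$, then no vertex of $M$ is a cut-vertex after completing $Q$ at $c$.
So \emph{the reduction of any twin candidate inside $M$ is safe}.

The algorithm does not know $M$, but it can compute
\[F:=\{v\neq c\mid cv\text{ allows $1$ but not $2$}\}.\]
A vertex missing from $Q$ allows $2$ with $c$, by Lemma~\ref{lem:trim}.
Hence $F\subseteq M$.
Also,
\begin{equation}\label{eq:small}
\delta(c,v)=0\quad\text{and}\quad\omega_c+\omega_v+2\leq k\qquad\text{for all } v\in M\setminus F.
\end{equation}

\begin{lemma}\label{lem:pendant}
Let $q\in M$ satisfy $F\subseteq\{q\}$.
Suppose that $M$ is a clique, or that $\C$ is the class of distance-hereditary graphs and $\omega_q\leq\omega_c$.
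Then the greedy reduction at $c$ exists and is safe.
\end{lemma}

\begin{proof}
Delete $c$ from $Q$.
In the second case, also add all edges between $q$ and $M\setminus\{q\}$.
This replaces the cograph on the module $M$ by another cograph.
It only changes some distances $d(q,v)$ from $2$ to $1$, which is allowed by~\eqref{eq:small} since $\omega_q\leq\omega_c$.
Now make $c$ pendant at $q$.
Its distance to the vertices of $M\setminus\{q\}$ becomes $2$, which is allowed, and its other distances are as in $Q$.
Completing at $c$ gives a solution in which $c$ is pendant at $q$.
As $(c,q)$ is not a short candidate, we have $\omega_q\leq\omega_c$, and Lemma~\ref{lem:long} applies.
\end{proof}

\subsubsection*{Case of ptolemaic graphs, block graphs and trees}

Here $M$ is a clique, by Lemma~\ref{lem:layers}(c).
If $|F|\leq 1$, then we apply the greedy reduction at $c$, which is safe by Lemma~\ref{lem:pendant}.
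Otherwise $|M|\geq 2$, so $\C$ is the class of ptolemaic graphs.
Any two vertices of $F$ are true twins in $Q$, and we reduce them.
This is safe, and the lift adds a true twin, so it stays in $\C$.

\subsubsection*{Case of distance-hereditary graphs}

A vertex $x\notin\{p,q\}$ \emph{separates} $p$ and $q$ if $\delta_b(p,x)\neq\delta_b(q,x)$, where $b=\min\{\omega_p,\omega_q\}$.
The \emph{closure} $K(p,q)$ is obtained from $\{p,q\}$ by repeatedly adding a vertex that separates two vertices of the current set.

\begin{lemma}\label{lem:closure}
If $p,q\in M$ are distinct, then $K(p,q)\subseteq M$, and $K(p,q)$ contains a twin candidate.
\end{lemma}

\begin{proof}
No vertex outside the module $M$ separates two vertices of $M$.
So $K(p,q)\subseteq M$, and $Q[K(p,q)]$ is a cograph.
Take two twins of this cograph.
The distances inside $M$ are $1$ or $2$, so no vertex of $K(p,q)$ separates them.
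By the definition of the closure, no other vertex does.
\end{proof}

We need one more observation.
Let $q\in M$ with $\omega_q>\omega_c$.
Since $(c,q)$ is not a short candidate, some $p\notin\{c,q\}$ satisfies
\begin{equation}\label{eq:viol}
\delta(c,p)\neq(\delta(q,p)-\omega_q+\omega_c+1)^+.
\end{equation}
Every such $p$ is in $M$.
Indeed, any other vertex $p$ is spare or satisfies $d(c,p)=d(q,p)+1$.

Let $W$ be the set of vertices $q$ such that $qw$ is far and allows $\ell-1$, and there is no long candidate $(c',q)$ with $c'\in L$.

\begin{lemma}\label{lem:dh}
In each of the following cases, the stated reduction exists and is safe.
\begin{enumerate}[nosep]
\item If $|F|\geq 2$, take distinct $p,q\in F$ and reduce a twin candidate of $K(p,q)$.
\item If $F=\{q\}$ and $\omega_q>\omega_c$, take $p$ as in~\eqref{eq:viol} and reduce a twin candidate of $K(p,q)$.
\item If $F=\emptyset$ and $W$ contains a twin candidate, reduce it.
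\item In all other cases, apply the greedy reduction at $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cases 1 and 2 follow from Lemma~\ref{lem:closure}.
For Case 3, a vertex $q\in W$ is in layer $\ell-1$ of $Q$, and no vertex of $L$ is pendant at it.
After completing $Q$ at $c$, every vertex of the last layer therefore has a parent other than $q$.
So $q$ is not a cut-vertex.

In Case 4, Lemma~\ref{lem:pendant} applies unless $F=\emptyset$ and all vertices of $M$ are heavier than $c$.
We show that $W$ then contains a twin candidate, so that we are in fact in Case 3.

Take $q\in M$, and then $p\in M$ as in~\eqref{eq:viol}.
The left-hand side of~\eqref{eq:viol} is zero, and its right-hand side is $(\omega_c+\omega_p+d(q,p)+1-k)^+$.
By~\eqref{eq:small}, this forces $d(q,p)=2$ and $\omega_p=k-\omega_c-2$.
Repeating the argument from $p$, we get $p'\in M$ with $d(p,p')=2$ and $\omega_{p'}=\omega_p$.
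Since $\omega_p>\omega_c$, we have
\[\delta(p,p')=2\omega_p+2-k>0.\]
By Lemma~\ref{lem:closure}, it suffices to show that $K:=K(p,p')$ is contained in $W$.
Each $x\in K$ is in layer $\ell-1$, and $xw$ is far because $cw$ is far and $\omega_x>\omega_c$.
Suppose that $(c',x)$ is a long candidate with $c'\in L$.

If $x\notin\{p,p'\}$, then $x$ separates two vertices of $K$.
As $c'$ covers $x$, it separates them too.
This is impossible because $c'\notin M$.

So we may assume $x=p$.
Then $\omega_{c'}+\omega_p+2>k$, and so $1$ is the only value allowed for $c'p$.
Thus $c'$ is adjacent to $p$ in $Q$, and also to $p'$ because $M$ is a module.
As $c'$ covers $p$, we obtain $\delta(p,p')=(2\omega_p-k)^+<2\omega_p+2-k$, a contradiction.
\end{proof}

\subsection{The polynomial-time computation}

\begin{proof}[Proof of Theorem~\ref{thm:tdr}]
If there is no far pair or $\ell\leq 1$, then we conclude by Lemma~\ref{lem:base}.
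Otherwise we remove the twin candidates of $L$ by Lemma~\ref{lem:bundle}.
If there is then a short candidate $(c,q)$ with $c\in L$, we reduce it.
If not, we choose $c$ as in Lemma~\ref{lem:source} and apply the rule given above for the class $\C$.
We solve the smaller instance recursively and lift its solution.
We reject if a required vertex, candidate or filling does not exist, or if the final graph is not a solution.
By the above lemmas, this never happens for an instance that has a solution.

There are fewer than $|V|$ reductions, since each one deletes a vertex.
For each of them, $O(|V|^3)$ operations suffice to compute all candidates, the relation $\prec$, a closure, the fillings and the lift.
\end{proof}

\section{Conclusion}\label{sec:ccl}

The algorithm of~\cite{LOS15} for ptolemaic square roots relies on the maximal cliques of $G$.
Ours relies on the distances larger than $k$, which is why the exponent of its running time does not depend on $k$.
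By trying all $k\leq n$, we can also decide in polynomial time whether a graph is a power of some distance-hereditary graph, and list the possible exponents.

We leave three questions open.
The first is the structural half of the problem discussed in~\cite{BHN95,LOS15}, namely a characterization of these powers that does not go through an algorithm.
The second is the running time, and in particular whether the $n^2$ guesses can be avoided for even $k$.
The third concerns other classes of roots.
For instance, our pruning rules do not directly apply to bipartite distance-hereditary graphs, because the proof of Lemma~\ref{lem:pendant} may create triangles.

\end{document}
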